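\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\intrr}{\mathcal{R}^\circ_{\epsilon}}
\newcommand{\intr}{\mathcal{R}^\circ_{\epsilon,\delta}}
\newcommand{\ghto}{\overset{GH}\longrightarrow}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hmeas}{\mathcal{H}^n}

\title[Volume comparison and effective regular sets]{Volume comparison and fundamental groups \\ of effective regular sets}
\author{Claude}
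\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Gromov-Hausdorff limit of closed $n$-manifolds $M_i$ with
$$\Ric\ge-(n-1),\quad \mathrm{diam}(M_i)\le D,\quad \vol(M_i)\ge v>0.$$
Pan proved that the fundamental group of $\intr$, the interior of the effective regular set of $X$, surjects onto $\pi_1(M_i)$, compatibly with the natural surjection $\pi_1(M_i)\to\pi_1(X)$. We give a short proof. Both the existence and the surjectivity of the homomorphism come from volume comparison on the universal cover of $M_i$. Neither equivariant convergence nor Reifenberg's theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A lower bound on Ricci curvature, unlike one on sectional curvature, allows topology to disappear in a noncollapsed Gromov-Hausdorff limit. This paper concerns what happens to the fundamental group. Throughout, $n\ge 2$ and
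$$(M_i,x_i)\ghto (X,x)$$
is a convergent sequence of closed connected Riemannian $n$-manifolds with
\begin{equation}\label{eq:cond}
\Ric\ge-(n-1),\quad \mathrm{diam}(M_i)\le D,\quad \vol(M_i)\ge v>0.
\end{equation}
Pan and Wei showed that $X$ is semi-locally simply connected, and so obtained a map from the manifolds to the limit.

\begin{thm}\cite{PW}\label{thm:forward}
For all large $i$, replacing each loop in $M_i$ by a nearby loop in $X$ defines a surjective homomorphism
$$\phi_i:\pi_1(M_i,x_i)\to\pi_1(X,x).$$
\end{thm}

The kernel of $\phi_i$ can be nontrivial. Pan \cite{Pan} discovered that the lost elements can still be seen in $\intr$, the interior of the effective regular set of $X$ (Definition \ref{defn:reg}). Our purpose is to give a simpler proof of his theorem.

\begin{mainthm}\cite{Pan}\label{thm:A}
There is $\epsilon(n)>0$ with the following property. If $x$ is regular and $0<\epsilon<\epsilon(n)$, then there is $\delta(\epsilon,x)>0$ such that, for each $0<\delta<\delta(\epsilon,x)$ and all large $i$:\\
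(1) replacing each loop in $\intr$ by a nearby loop in $M_i$ defines a surjective homomorphism
$$\psi_i^\delta:\pi_1(\intr,x)\to\pi_1(M_i,x_i);$$
(2) $\phi_i\circ\psi_i^\delta=\iota_\star$, where $\iota:\intr\hookrightarrow X$ is the inclusion.
\end{mainthm}

The same lemmas give Pan's application, which involves the interior $\intrr$ of the $\epsilon$-regular set.

\begin{mainthm}\cite{Pan}\label{thm:B}
Let $x$ be regular. If the inclusion induces an injection $\pi_1(\intrr,x)\to\pi_1(X,x)$ for some $0<\epsilon<\epsilon(n)$, then $\phi_i$ is an isomorphism for all large $i$. If $\intrr$ is simply connected, then $M_i$ is simply connected for all large $i$.
\end{mainthm}

These results were motivated by the question of whether $X$ determines $\pi_1(M_i)$ for large $i$. Brena \cite{Br} has since shown that in general it does not.

As far as we know, the only earlier proof of Theorem \ref{thm:A} is the original one. There, $\psi_i^\delta$ is built by filling in triangulated homotopies, using the local contractibility supplied by the Cheeger-Colding version of Reifenberg's theorem. Surjectivity is proved by contradiction. One passes to an equivariant limit of the universal covers \cite{FY}, shows that the limit group is discrete, and controls its fixed points by a theorem of Chen-Rong-Xu \cite{CRX}. One then finds a path in the limit cover by the connectedness theorem of \cite{CC00}, and checks that its projection is effectively regular.

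We never take a limit of the covers, so there is no limit group and there are no fixed points to control. The proof has two steps, both carried out on the smooth manifold $\widetilde M_i$.

\begin{itemize}
\item Near $\intr$, balls of a fixed radius have more than half of the model volume. Hence the lifts of a point are uniformly separated, and nearby loops have nearby lifts. This defines $\psi_i^\delta$.
\item The points of $X$ that lie in no $\intr$ can be covered by finitely many balls with $\sum r_j^{n-1}$ small. The corresponding balls in $M_i$ are too small to block all geodesics from $\tilde x_i$ to a ball around $g\tilde x_i$, where $g$ is a short generator of $\pi_1(M_i,x_i)$. An unblocked geodesic gives a loop in $\intr$ that maps to $g$.
\end{itemize}

Besides Bishop-Gromov comparison and the map $\phi_i$ in the statement, we use only the three basic facts about noncollapsed limits listed in Theorem \ref{thm:CC}. All three are also used in \cite{Pan}, and none of them concerns fundamental groups.

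\begin{rems}
The individual techniques are known, and their sources are as follows.\\
(1) Counting lifts by volume is Anderson's argument \cite{An}. It is used at the base point in \cite[Section 5]{Pan}, and the role of half the model volume appears in \cite[Section 3]{PW}. Comparing fundamental groups through nearby loops goes back to \cite{Tu}; see also \cite{SW,PW}.\\
(2) The estimate in Proposition \ref{prop:avoid} is a one-sided form of the segment inequality \cite{CC96}. Cheeger and Colding use an estimate of this kind to show that a closed $\mathcal H^{n-1}$-null set does not disconnect $X$ \cite[Section 3]{CC00}. For versions on RCD spaces, see \cite[Appendix A]{KM} and \cite[Lemma 2.47]{DP}; the latter treats the preimage of such a set in a cover. Our simplification comes from applying the estimate on $\widetilde M_i$, with constants independent of $i$.\\
(3) Under a two-sided Ricci bound, Sun-Wang-Zhang \cite{SWZ} keep geodesics inside the effective regular set by means of the H\"older continuity theorem of Colding-Naber \cite{CN}. We do not need that theorem.
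\end{rems}

\tableofcontents

\section{Preliminaries}\label{sec:pre}

\subsection{Conventions and nearby loops}

We embed $X$ and all the $M_i$ isometrically in one compact metric space, and fix $\eta_i\to0$ such that both $d(x_i,x)$ and the Hausdorff distance between $M_i$ and $X$ are less than $\eta_i$. Balls are open, and a ball centered in $M_i$ or in $X$ is taken inside that space. We write $V(r)$ for the volume of an $r$-ball in hyperbolic $n$-space.

Two paths $\alpha,\sigma$ defined on $[0,1]$ are \emph{$s$-close} if $d(\alpha(t),\sigma(t))<s$ for all $t$. Unless stated otherwise, loops are based at $x_i$ or at $x$.

Every path $\sigma$ in $X$ starting at $x$ is $5\eta_i$-close to a path in $M_i$ starting at $x_i$, which can be taken to be a loop if $\sigma$ is one. To see this, cut $\sigma$ into arcs of diameter less than $\eta_i$, move each cut point by less than $\eta_i$ into $M_i$ (sending $x$ to $x_i$), and join consecutive points by minimal geodesics. These have length less than $3\eta_i$. The same holds with $X$ and $M_i$ interchanged.

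In this language, the definition of $\phi_i$ says that there is $\mu>0$, depending only on $X$, such that for all large $i$
\begin{equation}\label{eq:phi}
\phi_i[\alpha]=[\sigma]\quad\text{whenever the loops $\alpha$ in $M_i$ and $\sigma$ in $X$ are $\mu$-close.}
\end{equation}

\subsection{Regular points and volume}

\begin{defn}\cite{CC97}\label{defn:reg}
The \emph{effective regular set} $\mathcal R_{\epsilon,\delta}$ consists of the points $z\in X$ with
$$d_{GH}(B_r(z),B^n_r(0))\le\epsilon r\quad\text{for all }0<r\le\delta,$$
where $B_r^n(0)$ is the Euclidean ball. We put $\mathcal R_\epsilon=\bigcup_{\delta>0}\mathcal R_{\epsilon,\delta}$. The \emph{regular set} is $\mathcal R=\bigcap_{\epsilon>0}\mathcal R_\epsilon$, and the \emph{singular set} is $\mathcal S=X-\mathcal R$. A superscript $\circ$ denotes the interior in $X$.
\end{defn}

Note that $\intr$ grows as $\delta$ decreases. For $z\in X$ and $r>0$, set
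$$\theta_r(z)=\Hmeas(B_r(z))/V(r).$$
The following results are due to Colding and Cheeger-Colding; see also the exposition in \cite{Ch}.

\begin{thm}\cite{Co,CC97}\label{thm:CC}
Under (\ref{eq:cond}), the following hold.\\
(1) If $p_i\in M_i$ converges to $z\in X$, then $\vol B_r(p_i)\to\Hmeas(B_r(z))$ for every $r>0$.\\
(2) For each $a>0$ there is $b=b(a,n)>0$ such that, for all $z\in X$ and $0<r\le b$,
\begin{align*}
d_{GH}(B_r(z),B_r^n(0))\le br\quad&\Longrightarrow\quad \theta_r(z)>1-a,\\
\theta_r(z)>1-b\quad&\Longrightarrow\quad d_{GH}(B_r(z),B_r^n(0))\le ar.
\end{align*}
(3) $\dim_{\mathcal H}\mathcal S\le n-2$. In particular, $\mathcal H^{n-1}(\mathcal S)=0$.
\end{thm}

By (1) and Bishop-Gromov comparison, $\theta_r(z)$ is nonincreasing in $r$. By Fatou's lemma, it is lower semicontinuous in $z$. So for each $c$, the sets $\{\theta_r>c\}$ are open and grow as $r$ decreases.

We fix $\epsilon(n)=b(1/4,n)$. For $0<\epsilon<\epsilon(n)$ and $\delta>0$, part (2) gives
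\begin{equation}\label{eq:dense}
\mathcal R_{\epsilon,\delta}\subseteq\{\theta_r>3/4\},\qquad r=\min\{\delta,\epsilon(n)\}.
\end{equation}
We also need one standard consequence of (2).

\begin{lem}\label{lem:open}
For every $\epsilon>0$, we have $\mathcal R\subseteq\bigcup_{\delta>0}\intr$.
\end{lem}

\begin{proof}
Let $z\in\mathcal R$ and $b=b(\epsilon,n)$. The first implication in Theorem \ref{thm:CC}(2), used with $a=b$, gives some $0<\delta\le b$ with $\theta_\delta(z)>1-b$. On the open set $\{\theta_\delta>1-b\}$ we have $\theta_r>1-b$ for all $r\le\delta$. By the second implication, this open set lies in $\mathcal R_{\epsilon,\delta}$.
\end{proof}

\subsection{Counting lifts}

Let $M$ be a closed manifold with (\ref{eq:cond}), and let $\pi:\widetilde M\to M$ be its Riemannian universal cover. The \emph{length} of $g\in\pi_1(M,p)$ is $d(\tilde p,g\tilde p)$, the least length of a loop representing $g$. The elements of length at most $3D$ generate $\pi_1(M,p)$: cut a loop into arcs of length at most $D$, and join the cut points to $p$ by minimal geodesics.

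\begin{lem}\label{lem:count}
If $q\in M$ has $k$ distinct lifts within distance $R$ of a point $\tilde p\in\widetilde M$, then for every $r>0$,
$$k\cdot\vol B_r(q)\le V(R+r).$$
\end{lem}

\begin{proof}
Join $q$ to any $q'\in B_r(q)$ by a minimal geodesic, and lift it starting at each of the $k$ points. The endpoints are $k$ distinct lifts of $q'$ in $B_{R+r}(\tilde p)$. Since $\pi$ is a local isometry, $k\cdot\vol B_r(q)\le\vol B_{R+r}(\tilde p)\le V(R+r)$.
\end{proof}

\section{Illustrative examples}\label{sec:exmp}

The two examples below show what each step of the proof has to overcome. They are not used later.

\begin{exmp}
Otsu's construction \cite{Ot} gives metrics on $S^3\times\mathbb RP^2$ that satisfy (\ref{eq:cond}) and converge to a suspension over $S^2\times\mathbb RP^2$, which is simply connected. Near the two vertices the $\mathbb RP^2$ factor shrinks, so there are noncontractible loops with length tending to $0$. A loop in $X$ through a vertex is therefore close to loops in both homotopy classes of $M_i$. To define $\psi_i^\delta$, one must stay away from short noncontractible loops.
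\end{exmp}

\begin{exmp}
In the flat torus $\mathbb R^n/\mathbb Z^n$, the subtorus $\{t_1=1/2\}$ can be covered by $C(n)r^{1-n}$ balls of small radius $r$. Every loop in the class $(1,0,\dots,0)$ meets one of them. Thus, to represent all classes by loops that avoid a family of balls, it is not enough that their total volume be small, or that $\sum r_j^s$ be small for some $s>n-1$. We will see that $s=n-1$ suffices.
\end{exmp}

\section{Construction of $\psi_i$}\label{sec:construction}

For a subset $A\subseteq X$ and $\lambda>0$, we say that $M_i$ has \emph{property $P(A,\lambda)$} if, for every $p\in M_i$ with $d(p,A)<\lambda$, distinct lifts of $p$ to $\widetilde M_i$ are more than $4\lambda$ apart. Equivalently, every loop of length at most $4\lambda$ based at such a point is contractible in $M_i$.

\begin{lem}\label{lem:separated}
Suppose that $A\subseteq\{\theta_r>3/4\}$ for some $r>0$. Then there is $\lambda>0$ such that $M_i$ has property $P(A,\lambda)$ for all large $i$.
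\end{lem}

\begin{proof}
Choose $\lambda>0$ with $V(r+6\lambda)<\frac32V(r)$. Suppose that the property fails at points $p_i\in M_i$ for infinitely many $i$. Lemma \ref{lem:count} gives
$$2\vol B_{r+2\lambda}(p_i)\le V(r+6\lambda).$$
A subsequence of $p_i$ converges to some $z\in X$ with $d(z,A)\le\lambda$, so $B_{r+2\lambda}(z)$ contains $B_r(a)$ for some $a\in A$. By Theorem \ref{thm:CC}(1),
$$\tfrac32V(r)<2\Hmeas(B_{r+2\lambda}(z))\le V(r+6\lambda),$$
contrary to the choice of $\lambda$.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $x\in A\subseteq X$. Suppose that $M_i$ has property $P(A,\lambda)$ and that $5\eta_i<\lambda$. Then there is a homomorphism $\psi_i:\pi_1(A,x)\to\pi_1(M_i,x_i)$ such that
$$\psi_i[\sigma]=[\alpha]\quad\text{whenever the loops $\sigma$ in $A$ and $\alpha$ in $M_i$ are $\lambda$-close.}$$
\end{lem}

\begin{proof}
Let $\sigma$ be a loop in $A$. Since $5\eta_i<\lambda$, some loop $\alpha$ in $M_i$ is $\lambda$-close to $\sigma$. Let $\beta$ be another such loop, and let $\tilde\alpha,\tilde\beta$ be the lifts starting at $\tilde x_i$.

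For each $t$ we have $d(\alpha(t),\beta(t))<2\lambda$, so $\alpha(t)$ has a lift at distance less than $2\lambda$ from $\tilde\beta(t)$. If $d(\tilde\alpha(t),\tilde\beta(t))$ were equal to $2\lambda$, this lift and $\tilde\alpha(t)$ would be distinct and less than $4\lambda$ apart, which $P(A,\lambda)$ forbids. By continuity, $d(\tilde\alpha(t),\tilde\beta(t))<2\lambda$ for all $t$. Applying $P(A,\lambda)$ to the two lifts $\tilde\alpha(1),\tilde\beta(1)$ of $x_i$, we see that they coincide. Hence $[\alpha]=[\beta]$, and this class depends only on $\sigma$.

Being $\lambda$-close to a fixed $\alpha$ is an open condition on $\sigma$ in the uniform topology. So the class is locally constant, and hence constant, along any based homotopy of $\sigma$ in $A$. This defines $\psi_i$. It is a homomorphism because concatenation preserves $\lambda$-closeness.
\end{proof}

\begin{defn}\label{defn:backward}
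Let $0<\epsilon<\epsilon(n)$ and $x\in\intr$. By (\ref{eq:dense}) and Lemma \ref{lem:separated}, Lemma \ref{lem:transfer} applies to $A=\intr$ for all large $i$. We denote the resulting homomorphism by
$$\psi_i^\delta:\pi_1(\intr,x)\to\pi_1(M_i,x_i).$$
\end{defn}

It sends $[\sigma]$ to the class of any loop that is $5\eta_i$-close to $\sigma$, so for large $i$ it agrees with the map in \cite{Pan}.

\section{Surjectivity of $\psi_i$}\label{sec:surj}

The main estimate concerns a single smooth manifold.

\begin{prop}\label{prop:avoid}
For $0<\rho\le\min\{1,D\}$, there is $\tau=\tau(n,D,v,\rho)>0$ with the following property. Let $M$ be a closed $n$-manifold with (\ref{eq:cond}), let $p\in M$, and let $B_{r_j}(q_j)$ be finitely many balls in $M$ with
$$r_j\le\rho,\qquad d(p,q_j)\ge3\rho,\qquad\sum_j r_j^{n-1}\le\tau.$$
Then each $g\in\pi_1(M,p)$ of length at most $3D$ is represented by a loop of length at most $5D$ that misses all of these balls.
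\end{prop}

\begin{proof}
Put $B=B_\rho(g\tilde p)\subseteq B_{4D}(\tilde p)$. It suffices to find a minimal geodesic from $\tilde p$ to a point of $B$ whose projection misses the balls. Indeed, we can then continue to $g\tilde p$ along a radius of $B$, and $\pi(B)=B_\rho(p)$ misses the balls as well.

Suppose that there is no such geodesic. Consider
$$f=\sum_j r_j^{-1}\chi_{B_{2r_j}(q_j)},\qquad \tilde f=f\circ\pi.$$
Note that $f=0$ on $B_\rho(p)$. A unit speed curve from $p$ that reaches $B_{r_j}(q_j)$ spends time at least $r_j$ in $B_{2r_j}(q_j)$. So every unit speed minimal geodesic $\gamma:[0,t]\to\widetilde M$ from $\tilde p$ to a point of $B$ has $t>\rho$ and
\begin{equation}\label{eq:blocked}
\int_\rho^t\tilde f(\gamma(s))\,ds\ge1.
\end{equation}

For a unit vector $u$ at $\tilde p$, let $\gamma_u(t)=\exp_{\tilde p}(tu)$. Write the volume element of $\widetilde M$ in polar coordinates as $J(t,u)\,dt\,du$, with $J=0$ from the cut time onward. By Bishop-Gromov comparison, $J(t,u)/\sinh^{n-1}t$ is nonincreasing in $t$. Thus
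$$J(t,u)\le C\,J(s,u)\quad\text{for }\rho\le s\le t\le4D,\qquad C=\Big(\frac{\sinh4D}{\sinh\rho}\Big)^{n-1}.$$
Together with (\ref{eq:blocked}), this gives, for all $u$ and all $0<t\le4D$,
$$\chi_B(\gamma_u(t))\,J(t,u)\le C\int_0^{4D}\tilde f(\gamma_u(s))\,J(s,u)\,ds.$$
Integrating in $t$ and $u$, we obtain
\begin{equation}\label{eq:shadow}
\vol B\le4DC\int_{B_{4D}(\tilde p)}\tilde f.
\end{equation}

On the left, $\vol B\ge\vol B_\rho(p)\ge vV(\rho)/V(2D)$ by Bishop-Gromov comparison. On the right, Lemma \ref{lem:count} with $r=2D$ shows that each point of $M$ has at most $V(6D)/v$ lifts in $B_{4D}(\tilde p)$. Since $V(2r)\le V(2)r^n$ for $r\le1$,
$$\int_{B_{4D}(\tilde p)}\tilde f\le\frac{V(6D)}{v}\int_Mf\le\frac{V(6D)}{v}\sum_j\frac{V(2r_j)}{r_j}\le\frac{V(6D)V(2)}{v}\,\tau.$$
This contradicts (\ref{eq:shadow}) once $\tau$ is small in terms of $n,D,v,\rho$.
\end{proof}

We apply the proposition to a covering of the bad part of $X$.

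\begin{lem}\label{lem:compact}
Let $x$ be regular and $\epsilon>0$. There are $\delta_0>0$ and a compact set $K$ with $x\in K\subseteq\mathcal R^\circ_{\epsilon,\delta_0}$ such that the following holds for all large $i$. Each $g\in\pi_1(M_i,x_i)$ of length at most $3D$ is represented by a loop $\alpha$ of length at most $5D$ such that
$$\{z\in X\mid d(z,\operatorname{im}\alpha)<5\eta_i\}\subseteq K.$$
\end{lem}

\begin{proof}
The set $E=X-\bigcup_{\delta>0}\intr$ is compact. By Lemma \ref{lem:open} it lies in $\mathcal S$, so $x\notin E$, and $\mathcal H^{n-1}(E)=0$ by Theorem \ref{thm:CC}(3). Choose $0<\rho\le\min\{1,D\}$ with $B_{4\rho}(x)\cap E=\emptyset$, and take $\tau$ from Proposition \ref{prop:avoid}. Cover $E$ by finitely many balls $B_{r_j/2}(z_j)$ with
$$z_j\in E,\qquad 0<r_j\le\rho,\qquad\sum_jr_j^{n-1}\le\tau.$$
Let $K$ be the complement of their union. It contains $x$, it is compact, and it is covered by the nested open sets $\intr$. Hence $K\subseteq\mathcal R^\circ_{\epsilon,\delta_0}$ for some $\delta_0>0$.

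Let $i$ be so large that $12\eta_i<r_j$ for all $j$, and pick $q_j\in M_i$ with $d(q_j,z_j)<\eta_i$. Then $d(x_i,q_j)\ge4\rho-2\eta_i\ge3\rho$. By Proposition \ref{prop:avoid}, $g$ is represented by a loop $\alpha$ of length at most $5D$ that misses every $B_{r_j}(q_j)$. If $z\in X$ and $d(z,\operatorname{im}\alpha)<5\eta_i$, then $d(z,z_j)>r_j-6\eta_i>r_j/2$ for all $j$. So $z\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $K$ and $\delta(\epsilon,x)=\delta_0$ from Lemma \ref{lem:compact}. Let $0<\delta<\delta_0$, so that $x\in K\subseteq\intr$. Let $i$ be large enough for Definition \ref{defn:backward}, Lemma \ref{lem:compact} and (\ref{eq:phi}) to apply, with $5\eta_i<\mu$.

(1) Given $g\in\pi_1(M_i,x_i)$ of length at most $3D$, take $\alpha$ from Lemma \ref{lem:compact} and a loop $\sigma$ in $X$ that is $5\eta_i$-close to $\alpha$. Then $\sigma$ lies in $K\subseteq\intr$, and $\psi_i^\delta[\sigma]=[\alpha]=g$. Such elements generate $\pi_1(M_i,x_i)$, so $\psi_i^\delta$ is surjective.

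(2) Given a loop $\sigma$ in $\intr$, take a loop $\alpha$ in $M_i$ that is $5\eta_i$-close to it. Then $\phi_i(\psi_i^\delta[\sigma])=\phi_i[\alpha]=\iota_\star[\sigma]$ by (\ref{eq:phi}).
\end{proof}

The number $\delta(\epsilon,x)$ was chosen from $X,x,\epsilon,n,D,v$ alone, so it works for every sequence with (\ref{eq:cond}) that converges to $(X,x)$.

It remains to prove the application.

\begin{proof}[Proof of Theorem \ref{thm:B}]
It suffices to find $\lambda>0$ such that $M_i$ has property $P(X,\lambda)$ for all large $i$. Indeed, Lemma \ref{lem:transfer} with $A=X$ then gives a homomorphism $\pi_1(X,x)\to\pi_1(M_i,x_i)$, which is inverse to $\phi_i$ for large $i$ by (\ref{eq:phi}).

Suppose that there is no such $\lambda$. Along a subsequence, $M_i$ contains a noncontractible loop $\beta_i$, based at some point $p_i$, whose length tends to $0$. Let $c_i$ be a minimal geodesic from $x_i$ to $p_i$, and put $g_i=[c_i\cdot\beta_i\cdot c_i^{-1}]\ne1$. For large $i$, the length of $g_i$ is at most $3D$. If $c_i'$ is a path in $X$ from $x$ that is $5\eta_i$-close to $c_i$, then for large $i$ the loop $c_i\cdot\beta_i\cdot c_i^{-1}$ is $\mu$-close to the contractible loop $c_i'\cdot\mathrm{const}\cdot(c_i')^{-1}$. Hence $\phi_i(g_i)=1$.

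Represent $g_i$ by a loop $\alpha_i$ as in Lemma \ref{lem:compact}, parametrized with constant speed. By the Arzel\`a-Ascoli theorem, a subsequence of $\alpha_i$ converges uniformly to a loop $\sigma$ in $K\subseteq\intrr$. For large $i$ we have $[\sigma]=\phi_i(g_i)=1$ in $\pi_1(X,x)$. By hypothesis, $\sigma$ is then contractible in $\intrr$.

Let $A\subseteq\intrr$ be the image of a based nullhomotopy of $\sigma$. By (\ref{eq:dense}), the nested open sets $\{\theta_r>3/4\}$ cover the compact set $A$, so one of them contains it. Lemmas \ref{lem:separated} and \ref{lem:transfer}, applied to $A$, now give $g_i=[\alpha_i]=\psi_i[\sigma]=1$ for large $i$. This contradiction shows that $\phi_i$ is an isomorphism for all large $i$.

Finally, suppose that $\intrr$ is simply connected. The injectivity hypothesis then holds, so $\pi_1(M_i,x_i)\cong\pi_1(X,x)$ for large $i$. The surjection $\phi_i\circ\psi_i^\delta=\iota_\star$ factors through $\pi_1(\intrr,x)$, so these groups are trivial.
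\end{proof}

\end{document}
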